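# The Fourier Dimension of Hypersurfaces and Analytic Sets

Claude

*Autonomous unpublished manuscript*

## 1. Background and definitions

In this paper a *measure* is a nonzero, finite, positive Borel measure with compact support. For a measure $\mu$ on $\mathbb R^d$ we consider

$$\hat\mu(\xi)=\int e^{i\xi\cdot z}\,d\mu(z). \tag{1.1}$$

We say that $\mu$ has *decay* $\beta\ge0$ if

$$|\hat\mu(\xi)|\le C(1+|\xi|)^{-\beta}. \tag{1.2}$$

Our question is how large $\beta$ can be when $\mu$ has to live on a given submanifold. If $\mu$ has a smooth density and $X$ parametrizes the submanifold, then (1.1) is an oscillatory integral. Its decay is governed by the singularities of the phases $\xi\cdot X$. But $\mu$ could also be a fractal measure, built so as to avoid the effect of those singularities. We show that for large classes of sets nothing is gained in this way.

**Definition 1.1.** The *Fourier dimension* $\dim_F E$ of a nonempty set $E\subset\mathbb R^d$ is the supremum of the $s\in[0,d]$ for which $E$ contains the support of a measure with decay $s/2$ (see [M]).

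**Definition 1.2.** Let $M\subset \mathbb R^d$ be an embedded smooth submanifold. Its *smooth decay index* $\beta(M)$ is the supremum of the $\beta$ with the following property: there is a nonempty open subset of $M$ on which every smooth compactly supported density satisfies (1.2).

Clearly $\dim_F M\ge\min(d,2\beta(M))$.

**Definition 1.3.** The *rank* of a smooth hypersurface is the largest number of nonzero principal curvatures that it has at any one point.

### Newton polygons and heights

Let $S$ be a nonconstant real-analytic function near $0\in\mathbb R^2$, with $S(0)=0$ and $\nabla S(0)=0$.

**Definition 1.4.** The *Newton polygon* of $S$ is the convex hull of the sets $(a,b)+[0,\infty)^2$, where $x^ay^b$ runs through the monomials in the Taylor series of $S$. The *Newton distance* is the least $t$ for which $(t,t)$ lies in this polygon. The *height* $h(S)$ is the supremum of the Newton distance over all analytic coordinate systems at $0$.

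The height is at least $1$ and at most the order of vanishing of $S$. We quote two theorems about it.

The first is due to Varchenko [V]; see also [G2]. If $b\ge0$ is smooth, has small enough support, and satisfies $b(0)>0$, then for some $A\ne0$ and $p\in\{0,1\}$,

$$\int e^{i\lambda S}b=(A+o(1))\,\lambda^{-1/h(S)}(\ln\lambda)^p\qquad(\lambda\to\infty). \tag{1.3}$$

The second is due to Karpushkin [K]. Fix a complex neighborhood of $0$ to which $S$ extends holomorphically. There are $\eta>0$ and a real neighborhood $U$ of $0$ such that

$$\Big|\int e^{i\lambda (S+f)}b\Big|\le C_b\,\lambda^{-1/h(S)}\ln\lambda\qquad(\lambda\ge2). \tag{1.4}$$

This holds for all $b\in C_c^\infty(U)$ and all real-analytic $f$ with a holomorphic extension to the fixed neighborhood that is bounded by $\eta$.

**Definition 1.5.** Let $M\subset\mathbb R^d$, $d\ge3$, be a connected two-dimensional analytic submanifold that lies in no hyperplane. Let $X$ be a local analytic parametrization with $X(0)=z$. We define $h(z)$ to be the supremum of $h(\xi\cdot(X-z))$ over the unit normals $\xi$ to $M$ at $z$.

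## 2. Theorems and earlier work

By Littman's estimate [L], a hypersurface of rank $k$ has Fourier dimension at least $k$. Upper bounds are harder, since they must hold for every measure. Fraser, Harris and Kroon [FHK] showed that the light cone in $\mathbb R^{n+1}$ has Fourier dimension $n-1$. This led to the conjecture that the Fourier dimension of a hypersurface is its number of nonvanishing principal curvatures.

Zhu proved the conjecture for a class of cones and cylinders [Z1], and then for all hypersurfaces on which that number is constant [Z2]. To my knowledge this is the best previous result. It does not apply to a measure carried by the closed set where the number drops. In higher codimension, the computations I know of concern special situations, such as nondegenerate curves and graphs of quadratic maps. In these one has affine symmetries or an explicit family of flat boxes to work with.

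Our first theorem holds in every dimension and codimension, with no curvature hypothesis. It applies to all real algebraic varieties, semialgebraic sets and subanalytic sets.

**Theorem 2.1.** Let $E\subset\mathbb R^d$ be a countable union of real-analytic submanifolds. If $E$ contains the support of a measure with decay $\beta>0$, then $E$ contains a real-analytic submanifold $M$ with $\beta(M)\ge\beta$. Consequently

$$\dim_F E=\min\Big(d,\ 2\sup_{M\subset E}\beta(M)\Big), \tag{2.1}$$

where $M$ runs through the real-analytic submanifolds contained in $E$.

The idea of the proof comes from Greenblatt's paper [G1]. It is shown there that, in two variables, all but finitely many members of a pencil $S+tf$ have the same oscillatory type. Two mechanisms appear. Integrating over the pencil and exchanging the order of integration identifies the index for almost every $t$; this argument is credited there to Demailly and Kollár [DK]. A finiteness argument then improves "almost every" to "all but finitely many".

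We use both mechanisms, though no theorem of [G1]. Suppose that smooth measures decay slowly near each point $x$, because of some frequency $\xi(x)$. We superimpose the waves with these frequencies, obtaining a function $G$ on the manifold. Exchanging the order of integration shows that $G$ is large on average. This alone is useless against a singular measure, which may live on any null set. The point is that the exceptional set has lower dimension, so that measures living on it can be handled by induction. Here the finiteness comes from o-minimality instead of Newton polygons.

Our second theorem settles the conjecture on hypersurfaces. It does not require analyticity.

**Theorem 2.2.** Every $C^\infty$ hypersurface of rank $k$ has Fourier dimension exactly $k$.

Our third theorem makes (2.1) explicit for surfaces of any codimension.

**Theorem 2.3.** Let $M\subset\mathbb R^d$, $d\ge3$, be a connected two-dimensional real-analytic submanifold. If $M$ lies in a hyperplane, then $\dim_FM=0$. Otherwise

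$$\dim_F M=\frac{2}{\inf_{z\in M}h(z)}. \tag{2.2}$$

**Remark 1.** Consider the surface $(x,y,x^2+y^3,y^2+x^3)$ in $\mathbb R^4$. In coordinates $(u,v)$ centered at $(x_0,y_0)$, its normal phases are

$$(a+3bx_0)u^2+bu^3+(b+3ay_0)v^2+av^3 .$$

Taking $b=1$ and $a=-3x_0$ shows that $h\ge 6/5$ everywhere, and equality holds at the origin. So this surface has Fourier dimension $5/3$.

**Remark 2.** For manifolds of dimension at least three and codimension at least two, Theorem 2.1 reduces the problem to oscillatory integrals but does not evaluate them. I do not know whether open subsets always suffice in (2.1) when $E$ is a connected analytic manifold. Theorems 2.2 and 2.3 show that they do for hypersurfaces and for surfaces.

**Remark 3.** Several other ideas are borrowed.

- Step 3 in Section 3 is the monotonicity argument of the stationary set method [BGZZ].
- The affine leaves in Section 4 are classical [CL], [HN].
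- The use of a polynomial Jacobian in Lemma 4.2 is familiar from work on the Kakeya problem [KR].
- Polynomial approximation combined with rescaling is used for decoupling in [LY].

## 3. Preliminary lemmas and the proof of Theorem 2.1

We write $Q(x,r)$ for the closed cube with center $x$ and side $2r$.

**Lemma 3.1.** Let $\mu$ have decay $\beta$.

**a)** If $b$ is a continuous, compactly supported function of the first $m$ coordinates, $1\le m\le d$, then

$$\Big|\int b\,e^{i\xi\cdot z}d\mu\Big|\le C(1+|\xi|)^{-\beta}\int_{\mathbb R^m}|\hat b(\eta)|(1+|\eta|)^\beta d\eta. \tag{3.1}$$

**b)** If the support of $\mu$ lies in a countable union of submanifolds, then one of them contains the support of a measure with decay $\beta$.

**Proof.** Part a) follows from Fourier inversion and the inequality $(1+|\xi+\eta|)^{-\beta}\le(1+|\xi|)^{-\beta}(1+|\eta|)^\beta$.

For b), write each submanifold as a countable union of compact sets. By Baire's theorem, one of these sets contains $W\cap\operatorname{supp}\mu$ for some open $W$ that meets $\operatorname{supp}\mu$. Multiply $\mu$ by a nonnegative bump function supported in $W$ and positive at a point of $\operatorname{supp}\mu$. By a), the product has decay $\beta$. ∎

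The word *definable* will refer to the o-minimal structure $\mathbb R_{\rm an,exp}$. Its definable sets include the globally subanalytic sets and the graphs of real powers. They are closed under Boolean operations, products and projections. We use the following standard facts [D], [DM].

- A definable set is a finite union of real-analytic submanifolds.
- A nonempty definable set $Y$ satisfies $\dim(\overline Y\setminus Y)<\dim Y$.
- A definable family of nonempty sets has a definable choice function.
- A definable function on an open set is $C^N$ outside a definable set of lower dimension.
- In a definable family of functions of one variable, the number of intervals of monotonicity is uniformly bounded.

We also use the following theorem of [CLR], [CM]. If $F(p,x)$ is globally subanalytic and is integrable in $x$ for every $p$, then $\int F(p,x)\,dx$ is a definable function of $p$.

**Lemma 3.2.** Let $V\subset\mathbb R^m$ be an open cube, and let $\lambda$ range over a half-line $(\lambda_0,\infty)$ with $\lambda_0>0$.

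**a)** Let $A_\lambda\subset V$ be a definable family. There is a closed definable set $Z$ with $\dim Z<m$ such that each point of $V\setminus Z$ is the center of an open cube $W\subset V$ satisfying one of two alternatives. Either $W\subset A_\lambda$ for all large $\lambda$, or $W\cap A_\lambda=\emptyset$ for all large $\lambda$.

**b)** Let $f_\lambda:V\to\mathbb R$ be a uniformly bounded definable family, and let $N\ge1$. There is an open cube $W\subset V$ such that the $f_\lambda$, for large $\lambda$, are bounded in $C^N(W)$.

**Proof.** a) The set $Y=\{(y,1/\lambda):y\in\partial A_\lambda\}$ has dimension at most $m$. Hence $Z=\{y:(y,0)\in\overline Y\}$ has dimension less than $m$. If $y\notin Z$, then some cube $W$ centered at $y$ misses $\partial A_\lambda$ for all large $\lambda$. For each such $\lambda$ it either lies in $A_\lambda$ or misses it. The set $\{\lambda:y\in A_\lambda\}$ is definable, so the same alternative holds for all large $\lambda$.

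b) Apply a) to the set of points near which $f_\lambda$ is not $C^N$. This set contains no cube, so after shrinking $V$ we may assume that $f_\lambda\in C^N(V)$ for large $\lambda$.

The bound on the number of intervals of monotonicity gives $\int_V|\partial_jf_\lambda|\le C_0$. Therefore $A_\lambda=\{|\partial_jf_\lambda|>2C_0/|V|\}$ has measure at most $|V|/2$. If the first alternative of a) held at every point of $V\setminus Z$, we would have $|A_\lambda|\to|V|$. So the second holds somewhere, and $\partial_jf_\lambda$ is uniformly bounded on a smaller cube. Repeat this for the other first derivatives, and then for the higher ones. ∎

**Proof of Theorem 2.1.** Only the first assertion needs proof. By Lemma 3.1b, some analytic submanifold $M\subset E$ contains the support of a measure $\mu$ with decay $\beta$. Choose one whose dimension $m$ is least. A point mass has no decay, so $m\ge1$. If $m=d$ there is nothing to prove, so assume $m<d$.

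We localize $\mu$ and apply a rigid motion and a dilation. We may then assume that $M$ contains a graph $X(y)=(y,g(y))$, with $g$ analytic near $[-1,1]^m$, and that $\mu$ is carried by this graph over $\Omega=(-\frac12,\frac12)^m$. We regard $\mu$ as a measure on $\Omega$. By Lemma 3.1b and the minimality of $m$,

$$\operatorname{supp}\mu\ \text{ lies in no definable set of dimension less than } m. \tag{3.2}$$

Fix $0<\epsilon<1$ and an integer $D>m+\beta$ with $\epsilon D\ge\beta+2$. For large $\lambda$ put

$$R=\lambda^{-\epsilon},\qquad r=\lambda^{-2\epsilon},\qquad \sigma=\lambda^{-\beta+(2m+2\beta+1)\epsilon}.$$

Constants below are independent of $\lambda$.

Let $\rho(s)$ be the $D$th derivative of $(1-s^2)_+^{2D}$. It is Lipschitz, semialgebraic and supported in $[-1,1]$. The function $\tilde\rho(\tau)=\int\rho(s)e^{-i\tau s}ds$ satisfies

$$\int|\tilde\rho(\tau)|\,|\tau|^{-\beta}d\tau<\infty,\qquad \tilde\rho(1)=i^D\int_{-1}^1(1-s^2)^{2D}\cos s\,ds\ne0. \tag{3.3}$$

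Let $a(u)$ be the multiple of $\prod_j(1-u_j^2)_+^{D+1}$ that has integral $1$, and put $a_\alpha(u)=u^\alpha a(u)$. For $(\xi,t)\in\mathbb R^d\times\mathbb R$ define

$$\kappa_\alpha(x,y;\xi,t)=r^{-m}a_\alpha\Big(\frac{y-x}{r}\Big)\,\rho\big(\xi\cdot X(y)-t\big).$$

We integrate this kernel in each of its two spatial variables. For a polynomial map $P(x)=(\xi(x),t(x))$ of degree at most $D$, set

$$K_\alpha(x;\xi,t)=\int\kappa_\alpha(x,y;\xi,t)\,dy,\qquad G_{\alpha,P}(y)=\int\kappa_\alpha(x,y;P(x))\,dx. \tag{3.4}$$

The integrands are globally subanalytic when $r$ and the coefficients of $P$ are treated as free variables. Hence $K_\alpha$ and $G_{\alpha,P}$ are definable, jointly in all their arguments, in $\lambda$, and in the coefficients of $P$. They are also continuous.

**Step 1. There is a cube in which no $G_{\alpha,P}$ stays large.** Let $A_\lambda$ be the set of $y\in\Omega$ for which there exist $\alpha$ with $|\alpha|\le2D$ and $P$ of degree at most $D$ such that

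$$|\xi(x)|\ge\lambda/2\ \text{ on }Q(y,2r),\qquad |G_{\alpha,P}|\ge\sigma\ \text{ on }Q(y,r). \tag{3.5}$$

This is a definable family. Let $Z$ be as in Lemma 3.2a. By (3.2) we can choose a point of $\operatorname{supp}\mu$ outside $Z$. Let $W$ be the corresponding cube, so that $\mu(W)>0$. We claim that

$$W\cap A_\lambda=\emptyset\quad\text{for all large }\lambda. \tag{3.6}$$

Otherwise $W\subset A_\lambda$ for all large $\lambda$. By the pigeonhole principle there is $y\in W$ with $\mu(Q(y,r/2))\ge cr^m$. Take $\alpha$ and $P$ as in (3.5). Let $w\ge0$ be a smooth bump at scale $r$, equal to $1$ on $Q(y,r/2)$ and supported in $Q(y,r)$. Since $G_{\alpha,P}$ has constant sign on $Q(y,r)$,

$$\Big|\int wG_{\alpha,P}\,d\mu\Big|\ge cr^m\sigma. \tag{3.7}$$

For an upper bound, fix $x\in Q(y,2r)$ and let $b_x=w\cdot a_\alpha((\cdot-x)/r)$. After rescaling by $r$, these functions are bounded in $C^D$ and are supported in a unit cube. Since $D>m+\beta$, the integral on the right of (3.1) is $O(r^{-\beta})$ for $b=b_x$. Fourier inversion for $\rho$, together with (3.1) and (3.3), gives

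$$\Big|\int b_x\,\rho\big(\xi(x)\cdot X-t(x)\big)d\mu\Big|\le Cr^{-\beta}\int|\tilde\rho(\tau)|\,|\tau\lambda|^{-\beta}d\tau\le Cr^{-\beta}\lambda^{-\beta}.$$

Integrating against $r^{-m}dx$ over $Q(y,2r)$ bounds the left side of (3.7) by $Cr^{-\beta}\lambda^{-\beta}$. But $r^m\sigma=\lambda^\epsilon r^{-\beta}\lambda^{-\beta}$. This contradiction proves (3.6).

**Step 2. Exchanging the order of integration.** We show that there is an open cube $W_1\subset W$ such that, for all large $\lambda$,

$$|K_\alpha(x;\xi,t)|<\lambda^\epsilon\sigma\qquad(x\in W_1,\ |\alpha|\le D,\ |\xi|=\lambda,\ t\in\mathbb R). \tag{3.8}$$

Let $B_\lambda$ be the definable set of $x\in W$ at which this inequality fails for some such $\alpha,\xi,t$. If no cube $W_1$ as above exists, then by Lemma 3.2a some open cube lies in $B_\lambda$ for all large $\lambda$. On this cube choose $\alpha$, $\xi$ and $t$ as definable functions of $(x,\lambda)$ that violate (3.8).

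By Lemma 3.2a we may shrink the cube so that $\alpha$ and the sign of $K_\alpha$ are constant for large $\lambda$. We treat the positive sign; the other is the same. Since $K_\alpha\ne0$, we have $|t|\le C\lambda$. By Lemma 3.2b we may shrink the cube again, so that the $x$-derivatives of $(\xi,t)$ of order at most $D+1$ are $O(\lambda)$.

Let $x_0$ be the center of the resulting cube. Let $P$ be the Taylor polynomial of degree $D$ of $(\xi,t)$ at $x_0$. It depends definably on $\lambda$. On $Q(x_0,R)$ it differs from $(\xi,t)$ by $O(\lambda R^{D+1})=O(\lambda^{-\beta-1})$. So its $\xi$-component has length at least $\lambda/2$ there. Since $\rho$ is Lipschitz, we also get

$$K_\alpha(x;P(x))\ge\tfrac12\lambda^\epsilon\sigma\qquad(x\in Q(x_0,R)). \tag{3.9}$$

Now apply Lemma 3.2a to each of the finitely many families

$$\{v\in\Omega:\ |G_{\alpha+\gamma,P}(x_0+Rv)|\ge\sigma\},\qquad|\gamma|\le D.$$

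We obtain one open cube $W_2\subset\Omega$ on which, for each $\gamma$, one of the two alternatives holds. Put $Q'=x_0+RW_2$. Since $r=o(R)$, the first alternative would place the center of $Q'$ in $W\cap A_\lambda$, contrary to (3.6). Hence, for large $\lambda$,

$$|G_{\alpha+\gamma,P}|<\sigma\quad\text{on }Q'\qquad(|\gamma|\le D). \tag{3.10}$$

Fix a nonnegative $w_0\in C_c^\infty(W_2)$ that is not identically zero, and put $w(x)=w_0((x-x_0)/R)$. By (3.9),

$$I:=\iint w(x)\,\kappa_\alpha(x,y;P(x))\,dy\,dx\ge cR^m\lambda^\epsilon\sigma. \tag{3.11}$$

We now integrate in $x$ first. On the support of the kernel, $u=(y-x)/r$ is bounded, and Taylor's formula gives

$$w(x)=\sum_{|\gamma|\le D}\frac{(-r)^{|\gamma|}}{\gamma!}\,\partial^\gamma w(y)\,u^\gamma+O\big((r/R)^{D+1}\big).$$

The remainder is $O(\lambda^{-\beta})$, and it vanishes unless $x$ and $y$ are within $O(R)$ of $x_0$. Since $u^\gamma a_\alpha=a_{\alpha+\gamma}$, we obtain

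$$I=\sum_{|\gamma|\le D}\frac{(-r)^{|\gamma|}}{\gamma!}\int\partial^\gamma w(y)\,G_{\alpha+\gamma,P}(y)\,dy+O(R^m\lambda^{-\beta}).$$

The functions $r^{|\gamma|}\partial^\gamma w$ are bounded and supported in $Q'$. So (3.10) gives $|I|\le CR^m\sigma$. This contradicts (3.11), and (3.8) follows.

**Step 3. Decay of smooth densities.** Let $x\in W_1$, $|\alpha|\le D$ and $|\xi|=\lambda$. By Fubini's theorem,

$$\int K_\alpha(x;\xi,t)e^{it}dt=\tilde\rho(1)\int r^{-m}a_\alpha\Big(\frac{y-x}r\Big)e^{i\xi\cdot X(y)}dy. \tag{3.12}$$

As a function of $t$, $K_\alpha$ is continuous and compactly supported. It has a bounded number of intervals of monotonicity, so by (3.8) its total variation is $O(\lambda^\epsilon\sigma)$. An integration by parts bounds the left side of (3.12) by this variation. By (3.3), the integral on the right is also $O(\lambda^\epsilon\sigma)$.

Let $b\in C_c^\infty(W_1)$. Write $b(y)=\int b(y)r^{-m}a((y-x)/r)\,dx$, and expand $b(y)$ about $x$. This gives

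$$b(y)=\sum_{|\alpha|\le D}\frac{r^{|\alpha|}}{\alpha!}\int\partial^\alpha b(x)\,r^{-m}a_\alpha\Big(\frac{y-x}r\Big)dx+O(r^{D+1}),$$

where the error is supported in $[-1,1]^m$. Therefore

$$\Big|\int b(y)e^{i\xi\cdot X(y)}dy\Big|\le C_b\big(\lambda^\epsilon\sigma+r^{D+1}\big)\le C_b'\,|\xi|^{-\beta+(2m+2\beta+2)\epsilon}.$$

This holds for every smooth compactly supported density on the open subset $X(W_1)$ of $M$. Since $\epsilon$ was arbitrary, $\beta(M)\ge\beta$. ∎

## 4. Proof of Theorem 2.2

The lower bound is Littman's theorem. For the upper bound, let $\mu$ be a measure on the hypersurface with decay $\beta$. We must show that $\beta\le k/2$.

By Lemma 3.1 we may assume that $\mu$ is carried by the graph of a smooth function $\phi$ on an open subset of $\mathbb R^n$, where $\operatorname{rank}\nabla^2\phi\le k$ everywhere. We regard $\mu$ as a measure on that open set.

A *box* will be the image $T=A([-1,1]^n)$ of the cube under an invertible affine map $A$. We write $2T=A([-2,2]^n)$.

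**Lemma 4.1.** Suppose $T$ is a box, $\ell$ is affine, and $|\phi-\ell|\le\delta$ on $2T$. Then $\mu(T)\le C\delta^\beta$, with $C$ independent of $T$, $\ell$ and $\delta$.

**Proof.** Fix a smooth $\chi\ge0$ that equals $1$ on $[-1,1]^n$ and is supported in $[-2,2]^n$. Put $\chi_T=\chi\circ A^{-1}$. Then

$$(\cos1)\,\mu(T)\le\operatorname{Re}\int\chi_T\,e^{i(\phi-\ell)/\delta}d\mu .$$

Apply Fourier inversion to $\chi_T$. The right side becomes a superposition of values of $\hat\mu$ at frequencies whose last coordinate is $1/\delta$. The total weight is at most $C\|\hat\chi_T\|_1=C\|\hat\chi\|_1$. ∎

So we need a flat box of large measure. We first find one for polynomials, again by averaging over a family.

**Lemma 4.2.** Let $P$ be a polynomial on $\mathbb R^n$ of degree at most $D$. Assume that $\operatorname{rank}\nabla^2P\le k$ everywhere and that $|P|\le2$ on $[-2,2]^n$. Let $\nu$ be a measure on $[-1,1]^n$, and let $0<s<1$. Then there are a box $T$ with $2T\subset[-2,2]^n$ and an affine function $\ell$ such that

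$$\nu(T)\ge c_1s^k\,\nu([-1,1]^n),\qquad |P-\ell|\le C_1s^2\ \text{ on }2T. \tag{4.1}$$

The positive constants $c_1$ and $C_1$ depend only on $n$ and $D$.

**Proof.** Let $j\le k$ be the maximal rank of $\nabla^2P$. It is attained on an open set $U$ whose complement is null. For $x\in U$ put $L_x=x+\ker\nabla^2P(x)$.

We first recall why $\nabla P$ is constant on $L_x$. By the constant rank theorem, $\nabla P$ maps a neighborhood of $x$ onto a $j$-dimensional manifold $\Sigma$. Its fibers have tangent spaces $\ker\nabla^2P$. Since the Hessian is symmetric, this kernel is the normal space to $\Sigma$ at the image point, and so it is constant along each fiber. The fiber through $x$ is therefore an open piece of $L_x$. As $P$ is a polynomial, $\nabla P$ is constant on all of $L_x$.

It follows that $\ker\nabla^2P(x')$ contains the direction space of $L_x$ for every $x'\in L_x$. Comparing dimensions, we get

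$$L_{x'}=L_x\qquad(x'\in L_x\cap U). \tag{4.2}$$

Put $Q_*=Q(0,2n+3)$. We claim that for every $y\in[-1,1]^n$,

$$\big|\{x\in U\cap Q_*:\ L_x\cap Q(y,s)\ne\emptyset\}\big|\ge cs^j. \tag{4.3}$$

Every $(n-j)$-dimensional subspace is a graph $z=Bt$ for some splitting of the coordinates into $(z,t)\in\mathbb R^j\times\mathbb R^{n-j}$, with all entries of $B$ at most $1$ in absolute value. To see this, choose the largest minor of a basis.

For a given splitting, let $U'\subset U$ be the open set where $\ker\nabla^2P$ is such a graph with entries less than $2$ in absolute value. There are finitely many splittings, so for one of them $U'$ fills a fixed proportion of $Q(y,s)$. Hence there is $t_0$ for which the open set

$$S=\{z:(z,t_0)\in U'\cap\operatorname{int}Q(y,s)\}$$

has measure at least $cs^j$. The matrix $B=B(z)$ is smooth on $S$. Define

$$F(z,t)=\big(z+B(z)t,\ t_0+t\big),\qquad z\in S,\quad t\in[-1,1]^{n-j}.$$

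The point $F(z,t)$ lies in $Q_*$ and on $L_{(z,t_0)}$. If $x=F(z,t)$ belongs to $U$, then $L_x=L_{(z,t_0)}$ by (4.2). Thus $L_x$ meets $Q(y,s)$. Moreover $L_x$ meets the slice $t=t_0$ in a single point, so $x$ has only one preimage under $F$.

The Jacobian of $F$ is $J(z,t)=\det\big(I+\partial_z(B(z)t)\big)$. For fixed $z$ this is a polynomial in $t$ of degree at most $j$, and $J(z,0)=1$. By the equivalence of norms on such polynomials, $\int|J(z,t)|\,dt\ge c$, with $c$ depending only on $n$. Since the complement of $U$ is null, the area formula now gives (4.3).

Integrate (4.3) against $d\nu(y)$ and exchange the order of integration. We find $x\in U\cap Q_*$ such that the set

$$Y=\{y\in[-1,1]^n:\ Q(y,s)\cap L_x\ne\emptyset\}$$

satisfies $\nu(Y)\ge cs^j\nu([-1,1]^n)$.

Cover $Y$ by a bounded number of rectangular boxes, each meeting $Y$. We take them with $n-j$ sides of length $c_n$ parallel to $L_x$ and $j$ sides of length $c_ns$. If $c_n$ is small, their doubles lie in $[-2,2]^n$. Since $s^j\ge s^k$, one of these boxes $T$ satisfies the first inequality in (4.1).

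Let $\ell$ be the first-order Taylor polynomial of $P$ at $x$. Then $P-\ell$ and its gradient vanish on $L_x$. The box $2T$ lies within distance $Cs$ of $L_x$. On any fixed bounded set, the second derivatives of $P$ are bounded in terms of $n$ and $D$. This gives the second inequality. ∎

We now pass from polynomials to $\phi$. Fix $0<\epsilon<1$ and an integer $D\ge2/\epsilon$. Then fix $s$ so small that $\theta=(C_1+1)s^2$ satisfies

$$\theta<1,\qquad c_1s^k\ge\theta^{k/2+\epsilon}. \tag{4.4}$$

There is $\eta>0$ with the following property. Suppose $f$ is smooth on $[-2,2]^n$, with $|f|\le1$ and $\operatorname{rank}\nabla^2f\le k$, and with all derivatives of order $D+1$ bounded by $\eta$. Then $f$ is uniformly within $s^2$ of a polynomial that satisfies the hypotheses of Lemma 4.2.

Indeed, consider a sequence of counterexamples with $\eta\to0$. Their Taylor polynomials of degree $D$ approximate them in $C^2$ and are bounded. So a subsequence converges in $C^2$ to a polynomial $P$ with $|P|\le1$ on the cube. The minors of $\nabla^2P$ of order $k+1$ vanish on the cube, and hence everywhere. This is a contradiction.

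Let $\delta>0$ be small. Choose a cube $T_0$ of side $\delta^\epsilon$ with $\mu(T_0)\ge c\delta^{n\epsilon}$. We construct boxes $T_i=A_i([-1,1]^n)$ and affine functions $\ell_i$ such that

$$2T_i\subset2T_0,\qquad|\phi-\ell_i|\le\theta^i\ \text{ on }2T_i,\qquad\mu(T_i)\ge\theta^{i(k/2+\epsilon)}\mu(T_0). \tag{4.5}$$

For $i=0$ we can take $\ell_0$ to be constant.

Suppose that (4.5) holds and that $\theta^i\ge\delta$. Put $f=\theta^{-i}(\phi-\ell_i)\circ A_i$. Then $|f|\le1$ and $\operatorname{rank}\nabla^2f\le k$ on $[-2,2]^n$. The linear part of $A_i$ has norm $O(\delta^\epsilon)$. So the derivatives of $f$ of order $D+1$ are $O(\delta^{-1+\epsilon(D+1)})=O(\delta)$, uniformly in $i$. For small $\delta$ they are bounded by $\eta$, and $f$ is within $s^2$ of a polynomial $P$ as in Lemma 4.2.

Apply that lemma to $P$, with $\nu$ the pullback of $\mu|_{T_i}$ under $A_i$. We get $T$ and $\ell$ with $|f-\ell|\le\theta$ on $2T$. By (4.4), the choices $T_{i+1}=A_i(T)$ and $\ell_{i+1}=\ell_i+\theta^i\,\ell\circ A_i^{-1}$ satisfy (4.5) at stage $i+1$.

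Stop at the first $i$ with $\theta^i<\delta$, so that $\theta^i\ge\theta\delta$. Then (4.5) and Lemma 4.1 give

$$c\,\delta^{k/2+(n+1)\epsilon}\le\mu(T_i)\le C\delta^\beta,$$

with constants independent of $\delta$. Letting $\delta\to0$ and then $\epsilon\to0$ gives $\beta\le k/2$. ∎

## 5. Proof of Theorem 2.3

If $M$ lies in a hyperplane, then $|\hat\mu|$ is a nonzero constant along the normal line for every measure $\mu$ on $M$. So $\dim_FM=0$. Assume from now on that $M$ lies in no hyperplane. By analyticity and connectedness, no open piece of $M$ does either. Put $h_*=\inf_zh(z)$.

We begin with the lower bound. Fix $z\in M$ and a parametrization $X$ with $X(0)=z$. Let $\xi$ be a unit vector.

- If $\xi$ is normal to $M$ at $z$, then (1.4) applies to $S=\xi\cdot(X-z)$. The phases for nearby unit vectors are small holomorphic perturbations of $S$.
- If $\xi$ is not normal, then the phases for $\xi$ and for nearby unit vectors have no critical point near $0$. Integration by parts gives rapid decay.

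Cover the unit sphere by finitely many of these neighborhoods. Every smooth density supported close enough to $z$ then has Fourier transform $O(|\xi|^{-1/h(z)}\ln|\xi|)$ as $|\xi|\to\infty$. Hence $\dim_FM\ge2/h_*$.

For the upper bound we first show that

$$h_*\le d. \tag{5.1}$$

Choose $d+1$ affinely independent points in a coordinate disk of $M$, and a path in that disk through them. Approximate the path in coordinates by a polynomial path. This produces an analytic curve $\gamma$ in $M$ that lies in no hyperplane.

The components of $\gamma'$ are linearly independent analytic functions, so their Wronskian does not vanish identically. At a parameter where it is nonzero, the vectors $\gamma',\dots,\gamma^{(d)}$ are linearly independent. Let $z$ be the corresponding point of $M$. Every phase $\xi\cdot(X-z)$ with $\xi\ne0$ vanishes at $z$ to order at most $d$ along $\gamma$, and so to order at most $d$ on $M$. Thus $h(z)\le d$, which proves (5.1).

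By Theorem 2.1 it remains to show that $\beta(M')\le1/h_*$ for every analytic submanifold $M'\subset M$. This is trivial if $\dim M'=0$.

Suppose $\dim M'=2$. Any nonempty open subset of $M'$ is open in $M$. Pick a point $z$ in such a subset, and apply (1.3) in each normal direction at $z$. The smooth densities on that subset cannot all have decay greater than $1/h(z)$. Since $1/h(z)\le1/h_*$, we get $\beta(M')\le1/h_*$.

Suppose $\dim M'=1$. At any point of $M'$ there is a unit vector $\xi$ orthogonal to the first $d-1$ derivatives of a parametrization. After a constant is subtracted, the corresponding phase either vanishes identically near that point or vanishes to some finite order $q\ge d$. In the first case there is no decay. In the second, for a small nonnegative bump that is positive at the point, the oscillatory integral is asymptotic to a nonzero multiple of $\lambda^{-1/q}$. So $\beta(M')\le1/d$, which is at most $1/h_*$ by (5.1). ∎
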